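\documentclass{article}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{geometry}
\usepackage{framed,color}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\definecolor{shadecolor}{rgb}{0.95,0.95,0.86}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\par\noindent{\bf Proof.}}{\hfill$\blacksquare$\par\vskip 4pt}

\newcommand{\CC}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathfrak F}
\newcommand{\Q}{\mathfrak Q}
\newcommand{\PP}{\mathscr P}
\newcommand{\KP}{\mathbb K_{\mathscr P}}
\newcommand{\TT}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
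\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\wt}{\widetilde}
\newcommand{\pa}{\partial}
\newcommand{\cp}{\operatorname{Cap}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\fin}{\hfill$\blacktriangle$}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf The number of solutions of the generalized Chebotarev\\[4pt] problem in higher genus}\\
\bigskip\bigskip
{\bf Abstract}
\end{center}
We count the poly-continua of minimal capacity that join $N$ anchors, in prescribed homotopy classes, on a compact Riemann surface of genus $g\geq1$. A recent theorem of Bertola states that the minimizer is unique. We show that this can fail on every such surface, that there are never more than $2g+N-1$ minimizers, and that this bound is attained for all $g$ and $N$. More precisely, we compute the largest number of minimizers for each connectivity pattern, and so determine the patterns for which uniqueness always holds. For every other pattern it holds outside a set of codimension one in Teichm\"uller space.

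\tableofcontents

\section{Introduction}
Sets of minimal capacity govern the convergence of Pad\'e approximants. The oldest example is the solution of Chebotarev's problem, the continuum of least logarithmic capacity through finitely many given points of the plane. In the plane such sets are unique, even in the general setting of Stahl's extremal domains \cite{Stahl}, and they consist of trajectories of quadratic differentials; see also \cite{MFR}.

Potential theory on a compact Riemann surface $\CC$ was developed by Chirka \cite{Chirka}, and critical measures on $\CC$ were studied by Bertola, Groot and Kuijlaars \cite{BGK}. On this basis Bertola \cite{Bertola} posed the following problem, in which capacity is measured from a chosen point $\infty\in\CC$.

\begin{problem}\label{prob}
Let $E\subset\CC\setminus\{\infty\}$ be a set of $N$ points (the anchors), and let $\PP$ be a finite set of homotopy classes of paths in $\CC$ with endpoints in $E$ (the connectivity pattern). Minimize the capacity among the poly-continua that contain all the classes of $\PP$.
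\end{problem}

The main theorem of \cite{Bertola} (Theorem 4.3, with Proposition 6.5) states that there is exactly one minimizer. Existence is correct, and so is uniqueness in genus zero. In positive genus uniqueness is false: a square torus with one anchor already has two minimizers (Example \ref{extorus}). The proof of \cite[Corollary 6.4]{Bertola} uses that two homotopic paths enclose a region foliated by gradient lines of a Green's function. That region may, however, contain $\infty$, where the gradient lines end. One can recover uniqueness by changing the problem, so that homotopies may not cross $\infty$ (Remark \ref{rempunct}). Here we keep Problem \ref{prob} as it was posed and determine how many solutions it can have.

\paragraph{Summary of results.}
The answer is topological. A {\it cut system} for $\PP$ is a family $\Gamma$ of disjoint non-contractible simple closed curves, such that the classes of $\PP$ can be represented in the complement of $\Gamma$ and each component of this complement contains an anchor. Let $h(\Gamma)$ be the rank of the span of these curves in $H_1(\CC,\Z)$. Let $m(\PP)$ be the largest value of $|\Gamma|+h(\Gamma)$, or $1$ if there is no nonempty cut system. Our main result combines Theorems \ref{thmupper} and \ref{thmsharp} with Lemma \ref{lemm}.

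\begin{shaded}
\noindent{\bf Theorem.} {\it Let $g\geq1$ and let $\PP$ be any connectivity pattern. As the complex structure of $(\CC,E,\infty)$ varies, the number of solutions of Problem \ref{prob} takes exactly the values
\[
1,\ 2,\ \dots,\ m(\PP).
\]
In particular there are at most $2g+N-1$ solutions, and this bound is attained for every $g\geq1$ and every $N\geq1$.}
\end{shaded}

Thus the uniqueness statement of \cite{Bertola} holds for all complex structures if and only if every nonempty cut system consists of one separating curve. For the closest analogue of the classical problem, where the classes of $\PP$ join the anchors in a tree, the largest number of solutions is $2g$.

Two further results describe how often uniqueness fails.
\begin{itemize}
\item On {\it every} pointed surface $(\CC,\infty)$ of positive genus, and for every $r\geq1$, some choice of anchors and pattern has exactly $r$ minimizers (Theorem \ref{thmevery}).
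\item For every pattern, the minimizer is unique outside a countable union of Lipschitz hypersurfaces of Teichm\"uller space. If $m(\PP)\geq2$, the exceptional set has codimension exactly one (Theorem \ref{thmgeneric}).
\end{itemize}

Sections \ref{secsetup} and \ref{seccap} contain the definitions and the facts about capacity that we need. In Section \ref{secmin} we recall two analytic tools. The first is that minimizers are graphs of trajectories with the $S$-property \cite{Stahl,MFR,Bertola}. The second is the length-area comparison of Jenkins \cite{Jenkins}, developed as the ``interception property'' in \cite{BT,Bertola}. Neither is new, but we give short proofs of the forms we use.

In Section \ref{sectype} we attach a topological {\it type} to a minimizer and show that different minimizers have different types. In Section \ref{secupper} we turn $r$ minimizers into a cut system with $|\Gamma|+h(\Gamma)\geq r$. Section \ref{secsharp} reverses this construction, using Jenkins-Strebel differentials and the Knaster-Kuratowski-Mazurkiewicz lemma. Section \ref{secgeneric} proves generic uniqueness.

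\section{Setup: connectivity patterns and cut systems}\label{secsetup}
Throughout, $\CC$ is a compact Riemann surface of genus $g$, the set $E\subset\CC$ has $N\geq1$ points, and $\infty\in\CC\setminus E$. Distances refer to a fixed smooth metric. A {\it poly-continuum} is a finite union of compact connected sets, none of them a point. Curves are piecewise smooth, and a closed curve is {\it essential} if it is not contractible in $\CC$.

\begin{definition}\label{defclass}
A connectivity pattern $\PP$ is a finite set of homotopy classes, with fixed endpoints, of paths in $\CC$ that begin and end in $E$. We require that no class is that of a constant path, and that each anchor is an endpoint of some class.

A compact set contains a class if each of its neighbourhoods contains a representative. We denote by $\KP$ the family of compact sets $\K\subset\CC\setminus\{\infty\}$ that contain all classes of $\PP$ and have an anchor in each component.\fin
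\end{definition}

A component of such a set either contains two anchors or is not contained in any disc. Hence the diameters of the components are bounded below, uniformly on $\KP$. A Hausdorff limit of members of $\KP$ that avoids $\infty$ is again a member.

\begin{remark}\rm
In \cite[Definition 2.2]{Bertola} there is at most one class for each pair of anchors. We do not need this restriction, but all our examples obey it. That definition also bounds the number of components instead of asking for an anchor in each, so it admits additional continua without anchors. The minimizers are the same. Indeed, such continua can be discarded, and adding one to a minimizer strictly increases its capacity, because the complement of a minimizer is connected (Proposition \ref{propS}).\fin
\end{remark}

Let $\Gamma$ be a finite family of disjoint simple closed curves. The components of its complement are its {\it regions}, and $n(\Gamma)$ is their number. The curves span a subgroup of $H_1(\CC,\Z)$ of rank $h(\Gamma)=|\Gamma|-n(\Gamma)+1$. This subgroup is isotropic, so $h(\Gamma)\leq g$. The {\it weight} of $\Gamma$ is
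\begin{equation}\label{weight}
w(\Gamma):=|\Gamma|+h(\Gamma)=2|\Gamma|-n(\Gamma)+1=2h(\Gamma)+n(\Gamma)-1 .
\end{equation}

\begin{definition}\label{defcut}
A cut system for $\PP$ is a finite family $\Gamma$ of disjoint essential simple closed curves in $\CC\setminus E$ such that
\begin{enumerate}
\item each class of $\PP$ has a representative disjoint from all the curves of $\Gamma$;
\item each region of $\Gamma$ contains an anchor.
\end{enumerate}
The family may be empty, and its curves may be homotopic to one another in $\CC$. We set $m(\PP):=\max\{1,\max_\Gamma w(\Gamma)\}$.\fin
\end{definition}

This number depends neither on the complex structure nor on $\infty$. To estimate it, regard $\PP$ as the set of edges of an abstract graph with vertex set $E$, and let $b\leq N$ be the number of components of this graph.

\begin{shaded}
\begin{lemma}\label{lemm}
For $g\geq1$ we have $m(\PP)\leq 2g+b-1$. Equality holds in each of the following cases:
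\begin{enumerate}
\item $\PP$ consists of the classes of $N$ disjoint parallel copies of a non-separating simple closed curve, one through each anchor (so that $b=N$);
\item the abstract graph is a forest.
\end{enumerate}
\end{lemma}
\end{shaded}
\begin{proof}
Anchors joined by a class lie in the same region of any cut system. So $n(\Gamma)\leq b$, and the bound follows from \eqref{weight}.

Let $a_1,\dots,a_g$ be disjoint simple closed curves with connected complement. The family made of $a_2,\dots,a_g$ and $b$ parallel copies of $a_1$ has $b$ regions and weight $2g+b-1$. In the first case it is a cut system, if we let the copies of $a_1$ alternate with the given loops.

In the second case assign to each tree a disc in a different region, a root, and a path from the root to the disc. Move each anchor along the classes of its tree to the root, and then along that path into the disc. After a small perturbation the anchors never collide, so the motion extends to an isotopy of $\CC$. It carries each class to that of a path inside one of the discs. The preimage of our family under the final diffeomorphism is a cut system.
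\end{proof}

\section{Capacity on a Riemann surface}\label{seccap}
For a poly-continuum $\K\not\ni\infty$, let $G_\K$ be the Green's function, with pole at $\infty$, of the component of $\CC\setminus\K$ containing $\infty$. We extend it by zero to the rest of $\CC$. It is then continuous and subharmonic on $\CC\setminus\{\infty\}$. Given a local coordinate $z_\infty$ vanishing at $\infty$, the capacity is defined by
\[
G_\K=-\ln|z_\infty|-\ln\cp(\K)+\mathcal O(|z_\infty|).
\]
A change of coordinate multiplies all capacities by the same constant. A {\it minimizer} is a set of least capacity in $\KP$. We put $\Q_\K:=(2\pa G_\K)^2$. This is a measurable quadratic differential, and Green's formula gives
\begin{equation}\label{area}
\int_{\{G_\K\leq L\}}|\Q_\K|=\int_{\{G_\K\leq L\}}|\nabla G_\K|^2=2\pi L .
\end{equation}

We use the following standard estimates; see \cite{Chirka} and \cite[Lemmas 4.1, 4.2 and Appendix B]{Bertola}.

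\begin{shaded}
\begin{lemma}\label{lemcont}
Fix $\eta>0$.
\begin{enumerate}
\item Consider the poly-continua at distance at least $\eta$ from $\infty$ whose components have diameter at least $\eta$. On this family the capacity is Hausdorff continuous, and the Green's functions are uniformly bounded on compact subsets of $\CC\setminus\{\infty\}$.
\item If $\K_n$ contains a continuum of diameter at least $\eta$ whose distance from $\infty$ tends to zero, then $\cp(\K_n)\to+\infty$.
\end{enumerate}
\end{lemma}
\end{shaded}
Consequently every minimizing sequence in $\KP$ has a subsequence converging to a minimizer. This is the existence proof of \cite{Bertola}.

\subsection{Dependence on the complex structure}
A smooth Beltrami differential $\mu$ that vanishes near $\infty$ defines a new complex structure, for which $z_\infty$ is still a coordinate. We write $\cp_\mu$ and $\Q^\mu_\K$ for the corresponding objects, and $\|\mu\|$ for the supremum norm. The next lemma is the usual first variation of a Dirichlet integral (compare \cite{Gardiner}), with an error term that is uniform in $\K$. It is proved in Appendix \ref{appvar}.

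\begin{shaded}
\begin{lemma}\label{lemvar}
Let $A\subset\CC\setminus\{\infty\}$ be compact. Then $\sup_{\K\in\KP}\int_A|\Q_\K|<+\infty$. If $\mu$ is supported in $A$ and $\|\mu\|\leq1/5$, then for all $\K\in\KP$
\begin{equation}\label{variation}
\Big|\ln\cp_\mu(\K)-\ln\cp(\K)+\frac1\pi\re\int\mu\,\Q_\K\Big|\leq c\,\|\mu\|^2\int_A|\Q_\K|
\end{equation}
and $\int_A|\Q^\mu_\K|\leq c\int_A|\Q_\K|$. Here $c$ is an absolute constant.
\end{lemma}
\end{shaded}

Let $g\geq1$, and let $\TT$ be the Teichm\"uller space of $\CC$ with marked points $E\cup\{\infty\}$. A diffeomorphism isotopic to the identity relative to these points preserves $\KP$, so the number of minimizers is a function on $\TT$.

The cotangent space of $\TT$ consists of the meromorphic quadratic differentials whose only poles are simple poles at marked points \cite{Gardiner}. Choose smooth Beltrami differentials $\mu_j$ dual to a basis of it, all supported in a closed disc $A$ free of marked points. Then $t\mapsto\mu(t)=\sum t_j\mu_j$ is, for small $t$, a chart of $\TT$ centred at the given structure. We call it a {\it standard chart}.

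\begin{shaded}
\begin{corollary}\label{corlimit}
Let $t^n\to0$ in a standard chart, and let $\K_n$ be a minimizer at $t^n$. Then a subsequence of $(\K_n)$ converges in the Hausdorff metric to a minimizer at $t=0$.
\end{corollary}
\end{shaded}
\begin{proof}
By Lemma \ref{lemvar}, $\ln\cp_{\mu(t^n)}-\ln\cp$ tends to zero uniformly on $\KP$. So $(\K_n)$ is a minimizing sequence at $t=0$.
\end{proof}

\section{Properties of sets of minimal capacity}\label{secmin}
\begin{definition}
A poly-continuum $\F\not\ni\infty$ is an $S$-graph if its complement is connected, $\Q_\F$ agrees almost everywhere with a meromorphic quadratic differential having at most simple poles on $\F$, and near each $x\in\F$
\[
G_\F(p)=\Big|\re\int_x^p\sqrt{\Q_\F}\,\Big| .
\]
\fin
\end{definition}

Such a set is a finite graph of vertical trajectories, and the two normal derivatives of $G_\F$ along each edge agree. The function $G_\F$ has finitely many critical points. Hence, for all but finitely many $x\in\F$, the two gradient lines leaving $x$ on opposite sides both reach $\infty$. Together they form a simple loop $\beta_x$ based at $\infty$, which we call a {\it dual loop} of $\F$. It meets $\F$ only at $x$, transversally. Two dual loops meet only at $\infty$, and the dual loops cover $\CC$ up to a null set.

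\begin{shaded}
\begin{proposition}\label{propS}
Every minimizer $\K$ is an $S$-graph. The differential $\Q_\K$ has a double pole at $\infty$ with leading term $\dd z_\infty^2/z_\infty^2$, and its other poles are simple and lie in $E$.
\end{proposition}
\end{shaded}
\begin{proof}
Let $v$ be a smooth complex function with compact support in a coordinate disc disjoint from $E\cup\{\infty\}$. For small real $t$ the diffeomorphism $\phi_t=z+tv$ preserves $\KP$. We have $\cp(\phi_t\K)=\cp_{\mu_t}(\K)$ with $\mu_t=tv_{\bar z}+\mathcal O(t^2)$. By \eqref{variation}, $\re\int v_{\bar z}\Q_\K=0$ for all $v$. By Weyl's lemma $\Q_\K$ is holomorphic off $E\cup\{\infty\}$. It is integrable near $E$, so its poles there are at most simple. Its behaviour at $\infty$ follows from that of $G_\K$.

Since $\Q_\K$ cannot vanish on an open set, $\CC\setminus\K$ is connected and $\K=\{G_\K=0\}$. Let $x\in\K$, and let $k\geq-1$ be the order of $\Q_\K$ at $x$. The vertical trajectories from $x$ divide a neighbourhood of $x$ into $k+2$ rectangles $0<\xi<\epsilon$, $|\eta|<\epsilon$, with $x$ at the origin and $\Q_\K=\dd(\xi+i\eta)^2$. In each of them $\pa_\eta G_\K=0$ and $\pa_\xi G_\K=\pm1$ almost everywhere. So $G_\K$ is a function of $\xi$ alone. This function is nonnegative, vanishes at $0$, and is convex by subharmonicity. Hence it equals $\xi$.
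\end{proof}

\begin{shaded}
\begin{lemma}\label{lembasic}
Let $\F$ and $\K$ be $S$-graphs.
\begin{enumerate}
\item If $\Q_\F=\Q_\K$ and $\cp(\F)=\cp(\K)$, then $\F=\K$.
\item If, for some $x\in\F$, all classes of $\PP$ have representatives in $\F\setminus\{x\}$, then $\F$ is not a minimizer.
\end{enumerate}
\end{lemma}
\end{shaded}
\begin{proof}
In the first case the Green's functions agree near $\infty$. Along all but finitely many horizontal trajectories from $\infty$, both decrease at unit speed until they vanish. So $\F\cap\K$ is dense in both graphs.

In the second case the union of the representatives is a set $\F'\in\KP$ with connected complement. The function $G_{\F'}-G_\F$ is harmonic and nonnegative on $\CC\setminus\F$, and positive near $x$. It is therefore positive at $\infty$, which means $\cp(\F')<\cp(\F)$.
\end{proof}

\subsection{Jenkins' interception argument}
\begin{shaded}
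\begin{lemma}\label{lemJ}
Let $\F\neq\K$ be $S$-graphs with $\cp(\K)\leq\cp(\F)$. Then $\K$ is disjoint from the dual loop $\beta_x$ of $\F$ for a set of points $x\in\F$ of positive length.
\end{lemma}
\end{shaded}
\begin{proof}
Let $s=G_\F$, and let $\theta\in\R/2\pi\Z$ be its harmonic conjugate, continued from $\infty$ along the gradient lines. These are conformal coordinates on $\CC$ outside a null set. Put $u=G_\K$ and $\delta=\ln\cp(\K)-\ln\cp(\F)\leq0$, so that $u=s-\delta+\mathcal O({\rm e}^{-s})$ near $\infty$. By Green's formula,
\[
\iint_{s<L}(u_s^2+u_\theta^2)\,\dd s\,\dd\theta=2\pi(L-\delta)+o(1),\qquad L\to+\infty .
\]
Suppose that $\K$ meets almost every $\beta_x$. Then $u$ vanishes somewhere on $\beta_x$, so its total variation on $\beta_x\cap\{s<L\}$ is at least $2(L-\delta)+\mathcal O({\rm e}^{-L})$. The measures $|\dd\theta|$ on the two sides of $\F$ agree, and define a measure of mass $\pi$ on $\F$. Integrating against it gives
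\[
\iint_{s<L}|u_s|\,\dd s\,\dd\theta\geq2\pi(L-\delta)+o(1).
\]
The last two formulas yield
\[
\iint_{s<L}\big[(|u_s|-1)^2+u_\theta^2\big]\,\dd s\,\dd\theta\leq2\pi\delta+o(1).
\]
Hence $\delta=0$ and $u=s$ near $\infty$. Then $\Q_\K=\Q_\F$, and Lemma \ref{lembasic} gives $\K=\F$, a contradiction.
\end{proof}

When we apply this lemma we always choose $x\notin E$. It already gives a counterexample to uniqueness.

\begin{example}\label{extorus}\rm
Let $\CC=\mathbb C/(\Z+i\Z)$, $\infty=0$ and $E=\{1/2\}$. Let $\PP$ consist of the class of the horizontal closed geodesic through $1/2$. The boundary of the square $[-\frac12,\frac12]^2$ projects to a set $\Sigma\in\KP$, which is an $S$-graph by symmetry. It has a horizontal edge and a vertical edge, and the anchor is the midpoint of the vertical one. The class can be represented without using the upper half of that edge, so $\Sigma$ is not a minimizer.

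By Lemma \ref{lemJ}, a minimizer $\K$ misses a dual loop $\beta_x$ of $\Sigma$. The point $x$ lies on the vertical edge, since the other dual loops have intersection number $\pm1$ with the class. If $\K$ were invariant under $z\mapsto\bar z$, it would also miss $\beta_{\bar x}$. But the anchor lies in a simply connected component of $\CC\setminus(\beta_x\cup\beta_{\bar x})$, and this contains no representative of the class. So $\K$ and its mirror image are two different minimizers.\fin
\end{example}

\section{The type of a minimizer}\label{sectype}
Let $\pi:\wt\CC\to\CC$ be the universal cover, and fix a point $o$ above $\infty$. A {\it link} is the pair of endpoints of a lift of a class of $\PP$. These two points are distinct, and the deck group permutes the links.

Let $Z$ be a locally finite $1$-cycle of $\wt\CC$ that avoids $\pi^{-1}(E)$. Its intersection number with a path joining the two points of a link does not depend on the path. We call $Z$ {\it neutral} if this number is zero for every link. We will use the following immediate facts.
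\begin{itemize}
\item Sums, differences and deck translates of neutral cycles are neutral.
\item A locally finite sum of closed curves, each contractible in $\wt\CC\setminus\pi^{-1}(E)$, is neutral.
\item A properly embedded line is neutral exactly when it separates no link.
\item If $Z$ projects into a compact set disjoint from some $\K\in\KP$, then $Z$ is neutral.
\end{itemize}

Let $\alpha$ be an essential loop in $\CC\setminus E$ based at $\infty$. Denote by $\alpha^+$ and $\alpha^-$ the lifts from $o$ of the infinite paths $\alpha\alpha\cdots$ and $\alpha^{-1}\alpha^{-1}\cdots$. They are proper rays, because the deck group is torsion free.

\begin{definition}
An essential loop $\alpha$ is free if $\alpha^+-\alpha^-$ is neutral. Two free loops $\alpha,\beta$ have the same type if $\alpha^+-\beta^+$ is neutral.\fin
\end{definition}

Having the same type is an equivalence relation. Both notions are unchanged by reversing a loop, and by based homotopies in $\CC\setminus E$. By the last fact above, the essential loops at $\infty$ disjoint from a given $\K\in\KP$ are all free and of one type. If there is such a loop, we call its type the {\it type of $\K$}. A loop disjoint from $\K$ is disjoint from all nearby sets, so
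\begin{equation}\label{stable}
\text{if $\K_n\to\K$ in $\KP$ and $\K$ has a type, then $\K_n$ has that type for large $n$.}
\end{equation}

\begin{shaded}
\begin{proposition}\label{proptype}
If $\F$ and $\K$ are different minimizers, then each has a type, and the two types are different.
\end{proposition}
\end{shaded}
\begin{proof}
By Lemma \ref{lemJ}, some dual loop $\beta=\beta_x$ of $\F$ is disjoint from $\K$. We claim that there is no neutral cycle $Z$ that meets $\pi^{-1}(\F)$ exactly once, transversally, at a point above $x$.

Suppose there is one. Each class of $\PP$ has a representative in $\F$, since a finite graph is a deformation retract of a neighbourhood. A lift of this representative contains a simple arc $\sigma$ with the same endpoints. If $\sigma$ passed through a point above $x$, it would have intersection number $\pm1$ with a deck translate of $Z$. So $\pi(\sigma)$ represents the class in $\F\setminus\{x\}$. This contradicts Lemma \ref{lembasic} and proves the claim.

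Let $\wt\beta$ be the lift of $\beta$ from $o$. If $\beta$ were contractible, $Z=\wt\beta$ would contradict the claim. So $\beta$ is essential and $\K$ has a type. By symmetry, there is also an essential loop $\omega$ at $\infty$ disjoint from $\F$.

Suppose that the types agree, so that $Z_0=\beta^+-\omega^+$ is neutral. Let $T$ be the deck transformation sending $o$ to the endpoint of $\wt\beta$. Since $\beta^+=\wt\beta+T\beta^+$, we have
\[
Z_0-TZ_0=\wt\beta+T\omega^+-\omega^+ .
\]
This cycle is neutral, and it meets $\pi^{-1}(\F)$ only where $\wt\beta$ does. This again contradicts the claim.
\end{proof}

In genus zero there are no essential loops, so the minimizer is unique.

\begin{remark}\label{rempunct}\rm
If the classes of $\PP$ are taken in $\CC\setminus\{\infty\}$ instead of $\CC$, the minimizer is unique in every genus, by essentially the argument intended in \cite{Bertola}. Existence, Proposition \ref{propS} and Lemmas \ref{lembasic} and \ref{lemJ} hold with the same proofs. Define links in the universal cover of $\CC\setminus\{\infty\}$. There a lift of $\beta_x\setminus\{\infty\}$ is itself a proper line. It is neutral and meets the preimage of $\F$ once, contrary to the claim in the last proof.\fin
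\end{remark}

\section{The upper bound}\label{secupper}
From now on $g\geq1$, so that $\wt\CC$ is a plane. Disjoint essential simple closed curves lift to a locally finite family of disjoint proper lines. Two points that are separated by none of these lines lie in the same component of their complement. Therefore
\begin{equation}\label{lines}
\begin{minipage}{0.84\textwidth}\it
the classes of $\PP$ can be represented off a finite family of disjoint essential simple closed curves in $\CC\setminus E$ if and only if all lifts of these curves are neutral.
\end{minipage}
\end{equation}

We need two lemmas on types. We say that two simple loops which meet only at $\infty$ {\it cross} if their ends alternate around $\infty$.

\begin{shaded}
\begin{lemma}\label{lemcross}
Two free simple loops that meet only at $\infty$ and cross there have the same type.
\end{lemma}
\end{shaded}
\begin{proof}
The loops $\alpha,\beta$ have intersection number $\pm1$, so they are independent in homology. Hence the lines $\alpha^+-\alpha^-$ and $\beta^+-\beta^-$ meet only at $o$, and they cut $\wt\CC$ into four quadrants. Neither line separates a link, so each link lies in one quadrant. A path joining it inside that quadrant misses $\alpha^+-\beta^+$.
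\end{proof}

Loops that do not cross can be pulled apart, and we describe their types in that picture. Let $D$ be a closed topological disc centred at $\infty$ and containing no anchor, and let $\wt D$ be its lift containing $o$. Let $c_1,\dots,c_r$ be disjoint essential simple closed curves in $\CC\setminus E$, each meeting $D$ in a single chord. Let $\alpha_i$ be the loop obtained from $c_i$ by replacing its chord with the two radii to the ends of the chord.

\begin{shaded}
\begin{lemma}\label{lemchord}
The loops $\alpha_i$ are all free if and only if the classes of $\PP$ can be represented off $\bigcup c_k$. Suppose that this holds, and let $\tau$ be any arc in $\wt D$ from the $i$-th chord to the $j$-th. Then $\alpha_i$ and $\alpha_j$ have different types if and only if $\tau\cdot\sigma\neq0$ for some path $\sigma$ that joins a link and avoids $\pi^{-1}(\bigcup c_k)$.
\end{lemma}
\end{shaded}
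\begin{proof}
The lift of $c_i$ through $\wt D$ differs from $\alpha_i^+-\alpha_i^-$ by closed curves in the lifts of $D$, and their sum is neutral. The first assertion thus follows from \eqref{lines}.

Let $c_i^+$ be the half of this lift that starts at the endpoint of $\tau$ and follows $\alpha_i^+$, and define $c_j^+$ likewise. The cycles $\alpha_j^+-\alpha_i^+$ and $\tau+c_j^+-c_i^+$ again differ by closed curves in the lifts of $D$. The intersection number of the second cycle with $\sigma$ is $\tau\cdot\sigma$, and every link is joined by some such $\sigma$.
\end{proof}

\begin{shaded}
\begin{theorem}\label{thmupper}
There are at most $m(\PP)$ minimizers.
\end{theorem}
\end{shaded}
\begin{proof}
Let $\K_1,\dots,\K_r$ be different minimizers, with $r\geq2$. By Proposition \ref{proptype} they have $r$ different types. We construct a cut system of weight at least $r$.

\medskip\noindent{\it Step 1: simple loops representing the types.}
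For $j\geq2$, Lemma \ref{lemJ} gives a dual loop $\alpha_j$ of $\K_1$ disjoint from $\K_j$. It is essential by the proof of Proposition \ref{proptype}, so it has the type of $\K_j$. These loops are distinct, and therefore meet only at $\infty$.

Let $\Omega=\CC\setminus\K_1$. The set $Y=\Omega\cap\bigcup_{j\geq2}\alpha_j$ is a star centred at $\infty$. Since $\Omega$ contains an essential loop, it contains an essential simple closed curve. We may take this curve to avoid $\infty$ and to meet $Y$ transversally in a nonempty finite set, which divides it into arcs. Close each arc by joining its ends to $\infty$ along $Y$. The product of the resulting loops is freely homotopic to the curve, so one of them is essential. Push its two segments slightly off $Y$, each to the side on which the arc leaves $Y$. If both lie on the same side of the same ray, keep the longer one closer to that ray. We obtain a simple loop $\alpha_1\subset\Omega$, of the type of $\K_1$, that meets the other $\alpha_j$ only at $\infty$.

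\medskip\noindent{\it Step 2: disjoint curves.}
By Lemma \ref{lemcross} no two of the loops $\alpha_i$ cross. Take a small disc $D$ in which they consist of radii, and replace each pair of radii by a chord. This gives disjoint curves $\Gamma_0=\{c_1,\dots,c_r\}$ as in Lemma \ref{lemchord}, and the classes of $\PP$ can be represented off them.

The chords cut $D$ into $r+1$ {\it cells}, and each region of $\Gamma_0$ contains at least one cell. Suppose that a cell borders two chords. Apply Lemma \ref{lemchord} to an arc $\tau$ joining them inside the lifted cell. Some path $\sigma$ meets $\tau$, so the region containing the cell contains an anchor.

Call a region {\it empty} if it contains no anchor. We have shown that a cell in an empty region borders only one chord. Hence an empty region with $d$ boundary curves contains at least $d$ cells. Also, since $r\geq2$, every chord is adjacent to a cell that borders another chord. So across each boundary curve of an empty region there lies a region with an anchor.

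\medskip\noindent{\it Step 3: removing the empty regions.}
Let $q$ be the number of empty regions with at least two boundary curves. Counting cells gives $n(\Gamma_0)\leq r+1-q$, so $w(\Gamma_0)\geq r+q$ by \eqref{weight}. For each of these $q$ regions, erase one boundary curve. Each erasure lowers both the number of curves and the number of regions by one, and so lowers the weight by one.

An empty region with just one boundary curve has positive genus, because that curve is essential. Replace the curve by a non-separating curve inside the region. This keeps the number of curves and lowers the number of regions, so it raises the weight.

Every empty region has now been merged with a region containing an anchor. The representatives of the classes do not enter the empty regions, so they avoid the new curves. We have obtained a cut system of weight at least $r$.
\end{proof}

\section{Jenkins-Strebel differentials and sharpness}\label{secsharp}
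Consider a finite family of simple loops in $\CC\setminus E$ that are based at $\infty$ and otherwise disjoint. We say that it {\it fills} if it cuts $\CC$ into discs, each containing at most one anchor, and the discs without an anchor have at least three sides. We use the following case of Strebel's theorem and of the Harer-Mumford-Thurston cell decomposition of $\TT$; see \cite[\S23]{Strebel}, \cite[\S1]{Harer} and \cite{Looijenga}.

\begin{shaded}
\begin{theorem}[Strebel; Harer, Mumford, Thurston]\label{thmStrebel}
Let $g\geq1$, and allow $E$ to be empty.
\begin{enumerate}
\item There is a unique $S$-graph $\Sigma\supset E$ whose complement is a disc and whose differential has no poles outside $E\cup\{\infty\}$. We call it the Strebel graph, and count the anchors among its vertices.
\item Given positive weights on a filling family, there is a unique point of $\TT$ with the following property. The edges of $\Sigma$ correspond bijectively to the given loops, their dual loops are based homotopic to those loops in $\CC\setminus E$, and their lengths are proportional to the weights.
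\item This point depends continuously on the weights. This remains true when some weights become zero and their loops are deleted, provided the remaining loops fill.
\end{enumerate}
\end{theorem}
\end{shaded}

The Strebel graph is a deformation retract of $\CC\setminus\{\infty\}$, so it belongs to $\KP$ for every pattern $\PP$ on $E$.

\begin{shaded}
\begin{lemma}\label{lemtest}
If some dual loop of the Strebel graph $\Sigma$ is free, then every minimizer is disjoint from some dual loop of $\Sigma$.
\end{lemma}
\end{shaded}
\begin{proof}
If $\beta_x$ is free, then by \eqref{lines} the classes have representatives in $\CC\setminus\beta_x$. This set retracts onto $\Sigma\setminus\{x\}$ along the gradient lines. So $\Sigma$ is not a minimizer, by Lemma \ref{lembasic}, and Lemma \ref{lemJ} applies.
\end{proof}

To make several capacities equal we use the lemma of Knaster, Kuratowski and Mazurkiewicz \cite{KKM}. Let $\Delta_r=\{t\in\R^r:\ t_i\geq0,\ \sum t_i=1\}$, and let $A_1,\dots,A_r$ be closed subsets of $\Delta_r$. The KKM lemma says that {\it if every $t\in\Delta_r$ lies in some $A_i$ with $t_i>0$, then the sets $A_i$ have a common point.}

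\begin{shaded}
\begin{theorem}\label{thmsharp}
For every pattern $\PP$ and every $r$ with $1\leq r\leq m(\PP)$, there is a point of $\TT$ with exactly $r$ minimizers.
\end{theorem}
\end{shaded}
\begin{proof}
By existence and Theorem \ref{thmupper}, we may assume that $m=m(\PP)\geq2$. Let $\Gamma$ be a cut system of weight $m$, and fix representatives of the classes that avoid it.

Choose a spanning tree of the graph whose vertices are the regions and whose edges are the curves of $\Gamma$. There are $h=h(\Gamma)$ curves outside the tree. Next to each of them add a parallel copy, so that the two bound a thin annulus avoiding the representatives. We now have $m$ curves $c_1,\dots,c_m$. They divide $\CC$ into $h$ thin annuli and $n=n(\Gamma)$ compact surfaces $R_1,\dots,R_n$, each containing an anchor.

In each $R=R_v$ choose a {\it spider}: an interior point joined to each boundary curve by one leg, with the legs otherwise disjoint and avoiding the anchors. On a curve of the spanning tree, let the legs from the two sides end at the same point. The union $Y$ of the spiders is then a tree that meets each $c_i$ exactly once.

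\medskip\noindent{\it Step 1: tangling the spiders with the pattern.}
Fix a representative $\gamma$ lying in $R$, and let $e$ be its initial anchor. We modify the spider of $R$, keeping the ends of its legs, so that
\begin{equation}\label{tangled}
\text{$\gamma$ cannot be homotoped in $R$ off any arc $\tau$ formed by two legs.}
\end{equation}
For $u\in\pi_1(R,e)$, pushing $e$ around a loop gives a diffeomorphism $\phi_u$ of $R$ that fixes the boundary and the anchors \cite[\S4.2]{FM}. It sends the class of $\gamma$ to $u\gamma$ if the endpoints of $\gamma$ are distinct, and to $u\gamma u^{-1}$ if $\gamma$ is a loop.

An arc $\tau$ formed by two legs joins two different boundary curves. So $H_\tau=\pi_1(R\setminus\tau,e)$ is a free factor of $\pi_1(R,e)$. Moreover, intersection with $\tau$ is a nonzero homomorphism $\chi_\tau:\pi_1(R,e)\to\Z$ that vanishes on $H_\tau$.

Suppose that both $\phi_u\gamma$ and $\phi_{u'}\gamma$ can be homotoped off $\tau$. Then $u'u^{-1}\in H_\tau$. For distinct endpoints this holds because $u'u^{-1}=(u'\gamma)(u\gamma)^{-1}$. For a loop it holds because $\gamma\neq1$ and free factors are malnormal. So all such $u$ lie in one level set of $\chi_\tau$. The lattice $H_1(R,\Z)$ is not covered by finitely many affine hyperplanes, and hence some $u$ avoids these level sets for all $\tau$. The preimage of the spider under $\phi_u$ satisfies \eqref{tangled}.

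\medskip\noindent{\it Step 2: $m$ loops of different types.}
Let $D$ be a thin disc neighbourhood of $Y$, meeting each $c_i$ in one chord. After moving the whole picture by an isotopy that fixes $E$, we may assume that $\infty$ is the centre of $D$. Let $\alpha_1,\dots,\alpha_m$ be the free loops of Lemma \ref{lemchord}.

Let $i\neq j$, and consider the arc from the $i$-th chord to the $j$-th in the lift of $Y$ to $\wt D$. It begins with a lift $\wt\tau$ of two legs of one spider, lying in a lift $\wt R$ of some $R_v$. It never returns to $\wt R$, since it meets each lifted curve at most once. The boundary curves of $R_v$ are essential, so $\wt R$ is the universal cover of $R_v$. By \eqref{tangled}, $\wt\tau$ separates in $\wt R$ the endpoints of some lift $\sigma$ of $\gamma$. The whole arc therefore has intersection number $\pm1$ with $\sigma$. By Lemma \ref{lemchord}, $\alpha_i$ and $\alpha_j$ have different types.

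\medskip\noindent{\it Step 3: completing to a filling family.}
The loops $\alpha_i$ cut $\CC$ into faces of two kinds. Each $R_v$, of genus $g_v$ say, gives a face of genus $g_v$ with a single boundary component. Each thin annulus gives an annular face with one corner on each boundary component. We add the following {\it auxiliary loops} inside the faces, avoiding the anchors.
\begin{enumerate}
\item[(a)] In each annular face, two arcs from one corner to the other, cutting it into two triangles.
\item[(b)] In the face of $R_v$, a standard system of $2g_v$ handle loops, all based at one corner, cutting it into a disc.
\item[(c)] In these discs, one loop around each anchor, bounding a disc with no other anchor.
\end{enumerate}
No member of $\KP$ is disjoint from a loop based homotopic in $\CC\setminus E$ to an auxiliary loop. We check this for each kind.

A loop of kind (a) crosses both of the loops $\alpha_i,\alpha_j$ that bound its annulus. So it is essential, and it is not free by Lemma \ref{lemcross} and Step 2. A loop of kind (b) can be pushed off its corner to a non-separating simple closed curve in $R_v$. If it were free, then by \eqref{lines} we could add this curve to $\Gamma$ and obtain a cut system of weight $m+2$. Finally, a lift of a loop of kind (c) is a closed curve enclosing exactly one point of $\pi^{-1}(E)$. That point belongs to a link, so the lift is not neutral.

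Apart from the discs around the anchors, we now have $n+2h=m+1$ polygonal faces, one for each cell of $D$. Each has at least three sides, because $R_v$ contains an anchor and has positive genus if it has only one boundary curve. Across the loops $\alpha_i$ these faces are adjacent in the same way as the cells of $D$, that is, in the pattern of a tree. Hence the auxiliary loops fill together with any subset of the loops $\alpha_i$.

\medskip\noindent{\it Step 4: equalizing the capacities.}
For $t\in\Delta_r$, give weight $t_i$ to $\alpha_i$ for $i\leq r$, delete the other $\alpha_i$, and give weight $1$ to each auxiliary loop. Theorem \ref{thmStrebel} yields a continuous map $\Delta_r\to\TT$. At each $t$ the Strebel graph has a free dual loop. By Lemma \ref{lemtest} and Step 3,
\begin{equation}\label{cover}
\text{every minimizer at $t$ has the type of some $\alpha_i$ with $t_i>0$.}
\end{equation}
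Note that types are preserved by diffeomorphisms isotopic to the identity relative to $E\cup\{\infty\}$, so this statement makes sense on $\TT$.

Let $A_i$ be the set of $t$ at which some minimizer has the type of $\alpha_i$. It is closed, by Corollary \ref{corlimit}, \eqref{cover} and \eqref{stable}. By \eqref{cover} and the KKM lemma, some $t$ lies in every $A_i$. At this point exactly $r$ types occur, and by Proposition \ref{proptype} each belongs to only one minimizer.
\end{proof}

This completes the proof of the theorem stated in the introduction. By \eqref{weight}, a nonempty cut system has weight $1$ exactly when it is a single separating curve. We thus obtain the precise range of validity of the uniqueness statement.

\begin{shaded}
\begin{corollary}
The minimizer is unique at every point of $\TT$ if and only if every nonempty cut system for $\PP$ consists of a single separating curve.
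\end{corollary}
\end{shaded}

\subsection{Non-uniqueness on a given surface}
In Theorem \ref{thmsharp} the pattern is given and the surface is chosen. We can also prescribe the surface and choose the pattern.

\begin{shaded}
\begin{theorem}\label{thmevery}
Let $\CC$ be any compact Riemann surface of positive genus, let $\infty\in\CC$, and let $r\geq1$. Then there are anchors and a pattern with exactly $r$ minimizers.
\end{theorem}
\end{shaded}
\begin{proof}
Let $\Sigma$ be the Strebel graph of $(\CC,\infty)$ with no anchors. It is also the Strebel graph for any finite set of anchors lying on it. Choose an edge that belongs to a cycle of $\Sigma$, and a closed arc $I\cong[0,1]$ in its interior. The loops $\beta_x$, $x\in I$, cross that cycle once, so they are essential. They are homotopic to one another, so they do not cross one another.

Subdivide the closure of $\Sigma\setminus I$ into a graph without loops or multiple edges. Take its vertices as anchors and its edges as classes. For $t\in\Delta_r$ put $e_j=t_1+\dots+t_j\in I$ for $0\leq j\leq r$, and let $I_j(t)$ be the open arc $(e_{j-1},e_j)$. For $1\leq j<r$ add the anchor $e_j$, together with the class of $\beta_{e_j}$ as a loop based at $e_j$. Coinciding anchors and classes are counted once. This defines a pattern $\PP_t$.

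If $x\in I_j(t)$, each $\beta_{e_k}$ can be pushed off $\beta_x$ near $\infty$, so $\beta_x$ is free. By Lemma \ref{lemtest}, every minimizer $\K$ misses some $\beta_x$, where $x$ is not an anchor. This $x$ must lie in $I$. Otherwise $\beta_x$ would cross one of the prescribed edges exactly once, and its lifts would not be neutral. So $x\in I_j(t)$ for some $j$ with $t_j>0$.

The index $j$ is determined by $\K$. Indeed, suppose that $\K$ misses $\beta_x$ and $\beta_y$, with $x\in I_i(t)$, $y\in I_j(t)$ and $i<j$. The strip between these loops is a simply connected component of their complement and contains $e_i$. Then $\K$ cannot contain the essential class based at $e_i$. Moreover, two minimizers with the same index have the same type, and so coincide.

Let $A_j$ be the set of $t$ for which $\PP_t$ has a minimizer of index $j$. By the KKM lemma it remains to prove that $A_j$ is closed. Let $t^n\to t$, and let $\K_n$ be a minimizer of index $j$ for $\PP_{t^n}$. The capacities are at most $\cp(\Sigma)$, and the diameters of the components are bounded below. By Lemma \ref{lemcont}, a subsequence converges to some $\K\in\mathbb K_{\PP_t}$, and the capacities converge as well.

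Any $\K'\in\mathbb K_{\PP_t}$ is a Hausdorff limit of members of $\mathbb K_{\PP_{t^n}}$: add to it the subarcs of $I$ from $e_k(t)$ to $e_k(t^n)$. Hence $\K$ is a minimizer, and it misses some $\beta_y$ with $y\in I_i(t)$. For large $n$ the set $\K_n$ also misses $\beta_y$, and $y\in I_i(t^n)$. So $i=j$ and $t\in A_j$.
\end{proof}

\section{Generic uniqueness}\label{secgeneric}
\begin{shaded}
\begin{theorem}\label{thmgeneric}
Let $\PP$ be any pattern, and let $\mathcal N\subset\TT$ be the set of points with more than one minimizer. Then $\mathcal N$ is contained in a countable union of Lipschitz hypersurfaces. If $m(\PP)\geq2$, its Hausdorff dimension is exactly $\dim_\R\TT-1$.
\end{theorem}
\end{shaded}
\begin{proof}
In a small ball of a standard chart, let $U(t)$ be the minimum of $\ln\cp_{\mu(t)}$ over $\KP$. Fix $t_0$ in the ball. The Beltrami differential of the structure $t$ relative to the structure $t_0$ is supported in $A$. It equals $\nu(t-t_0)+\mathcal O(|t-t_0|^2)$, uniformly in $t_0$, where the linear map $\nu$ parametrizes the tangent space of $\TT$ at $t_0$.

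Let $\K$ be a minimizer at $t_0$, and let $\Q_\K$ be its differential for that structure. By Lemma \ref{lemvar} at the centre of the chart, $\int_A|\Q_\K|$ is bounded independently of $t_0$ and $\K$. Applying \eqref{variation} at $t_0$, we get
\[
U(t)\leq U(t_0)-\frac1\pi\re\int\nu(t-t_0)\,\Q_\K+M|t-t_0|^2,
\]
with $M$ independent of $t$, $t_0$ and $\K$. Thus $U(t)-M|t|^2$ has an affine majorant touching it at each point, and so it is concave.

Suppose that $U$ is differentiable at $t_0$. Then any two minimizers $\K,\K'$ at $t_0$ give the same linear term. By Proposition \ref{propS}, $\Q_\K-\Q_{\K'}$ has at most simple poles, all in $E\cup\{\infty\}$. It is therefore a cotangent vector that annihilates the tangent space, and so it vanishes. By Lemma \ref{lembasic}, $\K=\K'$. The points where a concave function is not differentiable are covered by countably many Lipschitz hypersurfaces \cite{Zajicek}. This proves the first assertion.

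If $m(\PP)\geq2$, consider the path $\Delta_2\to\TT$ from the proof of Theorem \ref{thmsharp}. By Corollary \ref{corlimit} and \eqref{stable}, it has a connected open neighbourhood $V$ in which every minimizer has the type of $\alpha_1$ or of $\alpha_2$. For the same reasons, the set $V_i\subset V$ where the type of $\alpha_i$ occurs is closed in $V$. These two sets cover $V$. Neither is all of $V$, by \eqref{cover} at the ends of the path. So the closed set $V_1\cap V_2\subset\mathcal N$ disconnects $V$, and its dimension is at least $\dim_\R\TT-1$.
\end{proof}

\section{Conclusion and related problems}
On the sphere, the connectivity pattern determines the set of minimal capacity. In positive genus one more datum may be needed. It is the type, which records how the pattern lies relative to $\infty$ in the universal cover. Each type carries at most one minimizer, and the number of types that can tie is given exactly by the cut systems. We leave two questions open.
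\begin{itemize}
\item By Theorem \ref{thmgeneric} and Fubini's theorem, for almost every $(\CC,E)$ the minimizer is unique for almost every position of $\infty$. We have not proved this for {\it every} $(\CC,E)$.
\item Multipoint Pad\'e approximation leads to Green's functions with several poles \cite[Section 8]{Bertola}. A gradient line may then join two different poles, and our count does not apply as it stands. What replaces $m(\PP)$ in that problem?
\end{itemize}

\appendix
\section{Proof of Lemma \ref{lemvar}}\label{appvar}
The components of the sets in $\KP$ have diameters bounded below. So, for a small fixed $\eta$, every $\K\in\KP$ contains a continuum $\K'$ of diameter at least $\eta$ inside the closed $\eta$-ball about an anchor. By Lemma \ref{lemcont}, $G_\K\leq G_{\K'}\leq L$ on $A$, with $L$ independent of $\K$. Then \eqref{area} gives $\int_A|\Q_\K|\leq2\pi L$.

Now fix $\K$. Let $\ell$ be a smooth function on $\CC\setminus\{\infty\}$ that equals $-\ln|z_\infty|$ near $\infty$ and is supported in a disc disjoint from $A\cup\K$. Let $f$ be its Laplacian off $\infty$, regarded as a smooth $2$-form on $\CC$. Write $\mathcal D_\mu$ for the Dirichlet integral of the structure $\mu$, $\mathcal D=\mathcal D_0$, and $\mathcal D^A$ for the part of $\mathcal D$ over $A$. On $H^1_0(\CC\setminus\K)$ put
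\[
\mathcal E_\mu(v)=\mathcal D_\mu(v)-2\int vf .
\]
The function $u=G_\K-\ell$ solves $-\Delta u=f$ off $\K$, so it minimizes $\mathcal E_0$. Green's identity gives $\int uf=2\pi u(\infty)-\int\ell f$, and $\mathcal E_0(u)=-\int uf$. The same computation applies to the structure $\mu$, which agrees with the original one on the support of $\ell$. Hence
\begin{equation}\label{energy}
\min\mathcal E_\mu=2\pi\ln\cp_\mu(\K)+\int\ell f .
\end{equation}

In a local coordinate the density of $\mathcal D_\mu(v)$ is $4|v_z-\bar\mu v_{\bar z}|^2/(1-|\mu|^2)$. So the quadratic form $B=\mathcal D_\mu-\mathcal D$ satisfies
\[
|B(v)|\leq\epsilon\,\mathcal D^A(v),\qquad\epsilon:=\frac{2\|\mu\|}{1-\|\mu\|}\leq\frac12,
\]
and, with an absolute implied constant,
\[
B(u)=-2\re\int\mu\,\Q_\K+\mathcal O(\|\mu\|^2)\,\mathcal D^A(u),\qquad\mathcal D^A(u)=\int_A|\Q_\K| .
\]
For $v\in H_0^1(\CC\setminus\K)$ we have
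\begin{align*}
\mathcal E_\mu(u+v)&=\mathcal E_0(u)+\mathcal D(v)+B(u+v)\\
&\geq\mathcal E_0(u)+B(u)+\tfrac12\mathcal D(v)-2\epsilon\sqrt{\mathcal D^A(u)\,\mathcal D(v)},
\end{align*}
with equality for $v=0$. Therefore
\[
0\leq\mathcal E_0(u)+B(u)-\min\mathcal E_\mu\leq2\epsilon^2\,\mathcal D^A(u).
\]
Together with \eqref{energy} this proves \eqref{variation}. The same inequality shows that the minimizer $u+v$ of $\mathcal E_\mu$ satisfies $\mathcal D(v)\leq4\mathcal D^A(u)$. Hence $\int_A|\Q_\K^\mu|\leq(1+\epsilon)\mathcal D^A(u+v)\leq14\,\mathcal D^A(u)$.\hfill$\blacksquare$

\end{document}
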